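\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\defi}[1]{{\bfseries\upshape\sffamily #1}}
\newcommand{\bw}{\bigwedge}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title[Hermite reciprocity via the companion matrix]{Hermite reciprocity and Schwarzenberger bundles\\ via the companion matrix}
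\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A monic polynomial is the characteristic polynomial of its companion matrix. Starting from this fact, we give short proofs, over any field, of three theorems in the paper of Raicu and Sam on Hermite reciprocity and Schwarzenberger bundles:
\begin{enumerate}
\item The three Hermite maps are mutually compatible isomorphisms. We prove this by going once around the triangle that they form.
\item Exterior powers of Schwarzenberger bundles are direct images of line bundles, and hence supernatural. The isomorphism is reduction modulo a factor of a binary form.
\item The rank one Ulrich module on a secant variety of a rational normal curve has a self-duality which is Hermite reciprocity on generators.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our purpose is to derive the results of Raicu and Sam \cite{RS} on Hermite reciprocity and Schwarzenberger bundles from one fact of linear algebra: modulo a monic polynomial $f(x)$, multiplication by $t-x$ has determinant $f(t)$. We reprove in full generality Hermite reciprocity and its compatibilities \cite[Theorems~2.1 and~2.9]{RS}, the theorem on exterior powers of Schwarzenberger bundles \cite[Theorem~3.1]{RS}, and the self-duality theorem \cite[Theorem~5.1]{RS}. No result of \cite{RS} is used. We do not revisit the parts of that paper which recover or survey earlier work on secant varieties and on Green's conjecture.

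Let $U$ be a vector space of dimension two. Over the complex numbers, Hermite's law says that $\Sym^d(\Sym^m U)$ and $\Sym^m(\Sym^d U)$ are isomorphic representations of $\SL(U)$. Its characteristic-free form involves divided powers, and concerns a triangle of natural maps
\[
\xymatrix{
 & \bw^m(\Sym^{d+m-1}U) \ar[dr]^-{\beta} & \\
 \D^m(\Sym^d U) \ar[ur]^-{\alpha} & & \Sym^d(\D^m U). \ar[ll]_-{\eps}
}
\]
Isomorphisms between these spaces are obtained in \cite[Section~3]{AFPRW} from Pieri's rule, and in \cite{MW} from an explicit Wronskian map (see also \cite{IOT}). In \cite{RS} they are constructed by inductions on monomials and again by sheaf cohomology, and the two constructions are compared through a map of resolutions. The shortest earlier argument known to us uses symmetric polynomials. There $\eps$ is bijective by the fundamental theorem on symmetric polynomials, with degree bounds, and $\alpha$ is bijective because alternating polynomials are divisible by the Vandermonde determinant (this treatment of $\alpha$ is due to Grinberg, see \cite{GMSW}). That argument is already brief, but it needs a separate theorem for each of two maps, and it says nothing about the third. In Section~\ref{sec:Hermite} we check by a single evaluation that $\beta\circ\alpha\circ\eps$ is the identity. As the three spaces have the same dimension, all three maps are isomorphisms, and no comparison remains to be made. The two theorems on symmetric polynomials become consequences.

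The saving is largest for the exterior powers of the Schwarzenberger bundle $\mc{E}^m_d$ on $\PP^m$. Raicu and Sam identify $\bw^i\mc{E}^m_d$ with the direct image of a line bundle on $\PP^i\times\PP^{m-i}$, which makes it one of the supernatural bundles of Eisenbud and Schreyer \cite[Section~6]{ES}. Their proof uses a Chern class computation to show that a zero locus is reduced, pushes forward its Koszul resolution by induction on $m$, rewrites the terms by Hermite reciprocity, and then identifies a differential. In Section~\ref{sec:Sch} we write down the isomorphism directly and need none of these steps. Locally its target is a ring, and its image is an ideal containing~$1$.

The closest earlier work is that of Laksov and Thorup \cite{LT1,LT2}, which grew out of Gatto's approach to Schubert calculus \cite{Gat}. Using symmetric polynomials and splitting algebras, they show that $\bw^i(A[x]/(g))$ is free of rank one over the factorization algebra of a monic polynomial $g$. Lemma~\ref{lem:local} below is a form of their theorem, and our determinants are their residues in different notation. The composite $\beta\circ\alpha$ is also familiar: it is the norm, viewed as a linear function on symmetric tensors \cite{Ive}. What we contribute are the short proofs; the maps and the statements are known.

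In Section~\ref{sec:duality} we turn to self-duality. Here we keep the outline of \cite{RS}, which is to multiply by a Hankel determinant and count generators. The simplification is in recognizing the resulting map as Hermite reciprocity. For rank one Ulrich sheaves on secant varieties of curves of higher genus, see \cite{AKP}.

\subsection*{Notation}

We work over a field $\kk$. Every map below is defined over $\kk$ and commutes with field extension, so we may and do assume that $\kk$ is algebraically closed. We write $\D^m V\subseteq V^{\oo m}$ for the symmetric tensors, and we regard $\bw^m V$ as a subspace of $V^{\oo m}$ by antisymmetrization, which is injective in every characteristic.

Fix a basis $\{1,x\}$ of $U$. Then $V_n=\Sym^n U$ is the space of polynomials in $x$ of degree at most $n$, and $V_{-1}=0$. An element of $V_n$ is \defi{monic} if its coefficient of $x^n$ is $1$. We identify $\bw^{n+1}V_n$ with $\kk$ using the $\SL(U)$-invariant vector $1\wedge x\wedge\cdots\wedge x^n$. The pairing $(u,v)\mapsto u\wedge v$ on $U$ gives $\D^m U=V_m^{\vee}$, so $\Sym^d(\D^m U)$ is the space of forms of degree $d$ on $V_m$. For $t\in\kk$ we have $(t-x)\wedge 1=1$ and $(t-x)\wedge x=t$, hence
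\[
 e_t=(t-x)^{\oo m}\in\D^m U\quad\text{is the linear form}\quad f\mapsto f(t).
\]
The $e_t$ span $\D^m U$, since only the zero polynomial vanishes at every $t\in\kk$.

\section{The Hermite triangle}\label{sec:Hermite}

In this section we define the maps $\eps,\alpha,\beta$ and prove the following.

\begin{theorem}[Hermite reciprocity]\label{thm:Hermite}
For all $m,d\geq 0$, the natural $\SL(U)$-equivariant maps
\[
 \Sym^d(\D^m U)\overset{\eps}{\lra}\D^m(\Sym^d U)\overset{\alpha}{\lra}\bw^m(\Sym^{d+m-1}U)\overset{\beta}{\lra}\Sym^d(\D^m U)
\]
are isomorphisms, and their composition is the identity.
\end{theorem}

The two isomorphisms of \cite[Theorem~2.1]{RS} are $\beta$ for $d=n-m+1$, and $\eps^{-1}$ for $d=n-m$.

\subsection{The three maps}

The first two are multiplications in the commutative ring $(\Sym U)^{\oo m}$. The map $\eps$ multiplies together $d$ elements of $\D^m U$. The map $\alpha$ multiplies by the invariant $1\wedge x\wedge\cdots\wedge x^{m-1}$; it lands in the exterior power because antisymmetrization commutes with multiplication by a symmetric tensor. Thus
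\[
 \eps(u_1^{\oo m}\cdots u_d^{\oo m})=(u_1\cdots u_d)^{\oo m}
 \quad\text{and}\quad
 \alpha(q^{\oo m})=q\wedge xq\wedge\cdots\wedge x^{m-1}q.
\]
For $\omega\in\bw^m V_{d+m-1}$, we let $\beta(\omega)$ be the form of degree $d$ on $V_m$ given by
\[
 \beta(\omega)(f)=\omega\wedge f\wedge xf\wedge\cdots\wedge x^{d-1}f\ \in\ \bw^{d+m}V_{d+m-1}=\kk.
\]
All three maps are equivariant. For $\beta$, note that $f\wedge\cdots\wedge x^{d-1}f$ is the image of the invariant generator of $\bw^d V_{d-1}$ under multiplication by $f$.

\subsection{Once around the triangle}

Let $B$ be a commutative ring and let $f\in B[x]$ be monic of degree $m$. For $p_1,\dots,p_m\in B[x]$, we write $[p_1,\dots,p_m]_f\in B$ for the determinant of their classes in $B[x]/(f)$ with respect to the basis $1,x,\dots,x^{m-1}$. In this basis, multiplication by $x$ is the companion matrix of $f$, whose characteristic polynomial is $f$. Therefore, for $t\in B$,
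\begin{equation}\label{eq:key}
 [(t-x)p_1,\dots,(t-x)p_m]_f=f(t)\cdot[p_1,\dots,p_m]_f.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Hermite}]
If $f\in V_m$ is monic, then $\beta(p_1\wedge\cdots\wedge p_m)(f)=[p_1,\dots,p_m]_f$. Indeed, in the definition of $\beta$ we may replace each $p_j$ by its remainder modulo $f$, and $1\wedge\cdots\wedge x^{m-1}\wedge f\wedge\cdots\wedge x^{d-1}f=1$.

Let $F=e_{t_1}\cdots e_{t_d}$ and $q=(t_1-x)\cdots(t_d-x)$, so that $\eps(F)=q^{\oo m}$. For monic $f$, applying \eqref{eq:key} $d$ times gives
\[
 (\beta\alpha\eps F)(f)=[q,xq,\dots,x^{m-1}q]_f=f(t_1)\cdots f(t_d)=F(f).
\]
A form of degree $d$ is determined by its values on monic polynomials, and the products $F$ span $\Sym^d(\D^m U)$. Hence $\beta\alpha\eps$ is the identity. All three spaces have dimension $\binom{d+m}{m}$, so each map is an isomorphism.
\end{proof}

\subsection{The algebraic and geometric constructions}\label{subsec:compare}

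Let $\PP^m=\Proj\Sym(\D^m U)$ be the space of lines in $V_m$. For $d\geq -1$, multiplication of polynomials defines the \defi{Schwarzenberger bundle} $\mc{E}^m_d$:
\begin{equation}\label{eq:Sch}
 0\lra V_d\oo\mc{O}_{\PP^m}(-1)\lra V_{d+m}\oo\mc{O}_{\PP^m}\lra\mc{E}^m_d\lra 0.
\end{equation}
It has rank $m$, and its fiber at $[f]$ is $V_{d+m}/fV_d$. Wedging with $f\wedge xf\wedge\cdots\wedge x^df$ identifies $\det(\mc{E}^m_d)$ with $\mc{O}_{\PP^m}(d+1)$. By its definition, $\beta$ is therefore the natural map
\begin{equation}\label{eq:beta-geom}
 \bw^m V_{d+m-1}\lra\rH^0(\PP^m,\det(\mc{E}^m_{d-1})).
\end{equation}
This is the geometric Hermite map of \cite[Section~2.2]{RS}, which goes back to Voisin \cite{Voi}.

On the other hand, multiplication in $(\Sym U)^{\oo m}$ makes $\bigoplus_d\D^m V_d$ and $\bigoplus_d\bw^m V_{d+m-1}$ into $\Sym(\D^m U)$-modules, and $\eps$ and $\alpha\eps$ are the actions on the elements $1$ and $1\wedge\cdots\wedge x^{m-1}$. Up to the sign of the latter generator, these are the algebraic Hermite maps of \cite[Section~2.1]{RS}. So Theorem~\ref{thm:Hermite} also says that both modules are free of rank one, that the geometric map is inverse to the algebraic one and is thus a module map, and that the triangle commutes. These are Propositions~2.4 and~2.8 and Theorem~2.9 of \cite{RS}.

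\section{Exterior powers as direct images}\label{sec:Sch}

We now apply \eqref{eq:key} to the generic factor of a polynomial. Recall that a vector bundle on $\PP^m$ is \defi{supernatural} if each of its twists has cohomology in at most one degree, and its Hilbert polynomial has $m$ distinct integer roots, which form its \defi{root sequence}.

\begin{theorem}\label{thm:wedge}
Let $0\leq i\leq m$ and $d\geq -1$, and let $\mu\colon\PP^i\times\PP^{m-i}\to\PP^m$ be given by $([f],[h])\mapsto[fh]$. There is an $\SL(U)$-equivariant isomorphism
\[
 \varphi\colon\bw^i\mc{E}^m_d\lra\mu_*\mc{O}(d+m-i+1,0).
\]
Consequently $\bw^i\mc{E}^m_d$ is supernatural, and its root sequence is
\[
 -1,\dots,-(m-i),\ -(m-i+d+2),\dots,-(m+d+1).
\]
\end{theorem}

We begin with the affine statement. Let $g,f,h$ be monic polynomials of degrees $m,i,m-i$ whose other coefficients are indeterminates. Let $A$ be the polynomial ring over $\kk$ on the coefficients of $g$, and let $B$ be the one on the coefficients of $f$ and $h$. Setting $g=fh$ makes $B$ an $A$-algebra.

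\begin{lemma}\label{lem:local}
The following map of $A$-modules is an isomorphism:
\[
 \bw^i\bigl(A[x]/(g)\bigr)\lra B,\qquad p_1\wedge\cdots\wedge p_i\mapsto[p_1,\dots,p_i]_f.
\]
\end{lemma}

\begin{proof}
The map is well defined because $f$ divides $g$. By \eqref{eq:key}, its image is stable under multiplication by $f(t)$ for every $t\in\kk$. These elements generate $B$ as an $A$-algebra: we recover the coefficients of $f$ by interpolation, and then those of $h$ by long division of $g$ by $f$. So the image is an ideal of $B$. It contains $[1,x,\dots,x^{i-1}]_f=1$, hence the map is surjective.

The source is free of rank $\binom{m}{i}$. A monic $g_0\in V_m$ with distinct roots has $\binom{m}{i}$ monic factors of degree $i$, so the fiber of $B$ at $g_0\in\Spec A$ has dimension at least $\binom{m}{i}$ over $\kk$. Our surjection is then bijective on the fibers at $g_0$. An element of the kernel thus vanishes at a dense set of points of $\Spec A$, and so it is zero.
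\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
Let $n=d+m$ and $a=n-i+1$, and let $\pi\colon\PP^i\times\PP^{m-i}\to\PP^i$ be the projection. The quotient maps $V_n/fhV_d\to V_n/fV_{n-i}$ form a map of bundles $\mu^*\mc{E}^m_d\to\pi^*\mc{E}^i_{n-i}$. Its $i$-th exterior power is a map
\[
 \mu^*\bw^i\mc{E}^m_d\lra\pi^*\det(\mc{E}^i_{n-i})=\mc{O}(a,0),
\]
and we let $\varphi$ be the adjoint, which is equivariant.

The monic polynomials form an open set $\Spec A\subseteq\PP^m$ with preimage $\Spec B$. On these open sets $\mc{E}^m_d$ is $A[x]/(g)$ and $\pi^*\mc{E}^i_{n-i}$ is $B[x]/(f)$, so $\varphi$ restricts to the isomorphism of Lemma~\ref{lem:local}. The $\SL(U)$-translates of $\Spec A$ cover $\PP^m$, hence $\varphi$ is an isomorphism.

The morphism $\mu$ is affine and $\mu^*\mc{O}(1)=\mc{O}(1,1)$. By the projection and K\"unneth formulas,
\[
 \rH^\bullet\Bigl(\PP^m,\bigl(\bw^i\mc{E}^m_d\bigr)(s)\Bigr)=\rH^\bullet(\PP^i,\mc{O}(a+s))\oo\rH^\bullet(\PP^{m-i},\mc{O}(s)).
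\]
Each factor is nonzero in at most one degree, and so is the product. It vanishes exactly when $-i\leq a+s\leq-1$ or $-(m-i)\leq s\leq-1$, which gives the $m$ distinct roots in the statement.
\end{proof}

\section{Self-duality from the Hankel pairing}\label{sec:duality}

In this section $m\geq1$, $n\geq 2m-1$ and $d=n-2m+1$, so that $V_{n-m}=V_{d+m-1}$ (our $m$ is the $k$ of \cite[Section~5]{RS}). Consider
\[
 Y=\{(z,[f])\in V_n^\vee\times\PP^m: z(fV_{n-m})=0\}.
\]
This is the total space of the dual of $\mc{E}^m_{n-m}$, so it is integral. Let $\mc{O}_Y(r)$ be the pullback of $\mc{O}_{\PP^m}(r)$, and let $M_r=\rH^0(Y,\mc{O}_Y(r))$. This is a module over $S=\Sym(V_n)$, graded by the degree in $z$. In \cite{RS}, $M_d$ appears as the rank one Ulrich module on the cone over the $m$-secant variety of the rational normal curve of degree $n$, and $M_{-1}$ as its dual. We will only need their definitions.

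\begin{theorem}\label{thm:duality}
The module $M_d$ is generated by $(M_d)_0=\Sym^d(\D^m U)$, and $M_{-1}$ is generated by $(M_{-1})_m\simeq\bw^m(\Sym^{n-m}U)$. There is an isomorphism of graded modules $M_{-1}(m)\simeq M_d$ which is the Hermite isomorphism $\beta$ on these generators.
\end{theorem}

The generators come from the usual Koszul computation. We state it for any linear equations, because we will use it twice. The map $\tau$ below is, up to sign, the identification of $(M_{-1})_m$ used in \cite{RS}.

\begin{lemma}\label{lem:Koszul}
Let $S$ be a standard graded polynomial ring, and let $Y\subseteq\Spec S\times\PP^m$ be cut out by a subbundle $W\oo\mc{O}_{\PP^m}(-1)\subseteq S_1\oo\mc{O}_{\PP^m}$, where $\dim W=d+m$ and $d\geq0$. Put $M_r=\rH^0(Y,\mc{O}_Y(r))$. Then $M_d$ is generated by $(M_d)_0=\rH^0(\PP^m,\mc{O}(d))$, the module $M_{-1}$ is generated in degree $m$, and the connecting maps of the Koszul complex give an isomorphism $\tau\colon\bw^m W\to(M_{-1})_m$.
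\end{lemma}

\begin{proof}
As a graded sheaf on $\PP^m$, $\mc{O}_Y$ has a Koszul resolution with terms
\[
 \mc{K}_j=\bw^jW\oo S(-j)\oo\mc{O}_{\PP^m}(-j),\qquad 0\leq j\leq d+m.
\]
No $\mc{K}_j\oo\mc{O}(d)$ has higher cohomology. Hence $S\oo\rH^0(\PP^m,\mc{O}(d))\to M_d$ is surjective, and it is bijective in degree $0$. For $j<m$ the sheaf $\mc{K}_j\oo\mc{O}(-1)$ has no cohomology at all. Since $\rH^m$ is right exact, the connecting maps identify $M_{-1}$ with the cokernel of
\[
 \rH^m(\mc{K}_{m+1}\oo\mc{O}(-1))\lra\rH^m(\mc{K}_m\oo\mc{O}(-1))=\bw^mW\oo S(-m).
\]
The source is zero in degrees at most $m$, which proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Lemma~\ref{lem:Koszul} with $W=V_{n-m}$ gives the generators. At a point $(z,[f])\in Y$, the \defi{Hankel pairing} $(p,q)\mapsto z(pq)$ on $V_{n-m}\times V_m$ descends to
\[
 (V_{n-m}/fV_{d-1})\times(V_m/\kk f).
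\]
It thus pairs the pullbacks of the rank $m$ bundles $\mc{E}^m_{d-1}$ and $\mc{E}^m_0$. Its determinant is a map $\delta\colon\mc{O}_Y(d)\to\mc{O}_Y(-1)$ of degree $m$ in $z$. We have $\delta\neq0$, because the pairing is perfect when $f=x^m$ and $z$ extracts the coefficient of $x^{m-1}$. As $Y$ is integral, $\delta\colon M_d\to M_{-1}(m)$ is injective. Both modules are generated in degree $0$ by spaces of dimension $\binom{d+m}{m}$, so $\delta$ is an isomorphism.

For $p_1,\dots,p_m\in V_{n-m}$, define $N_z\colon V_m\to\kk^m$ by $N_z(q)=(z(p_1q),\dots,z(p_mq))$. By \eqref{eq:beta-geom} and the definition of $\delta$,
\begin{equation}\label{eq:delta-beta}
 \delta\beta(p_1\wedge\cdots\wedge p_m)=\det\bigl(N_z\colon V_m/\kk f\to\kk^m\bigr).
\end{equation}
To compare this with $\tau$ we pass to a generic matrix, a device also used in \cite[Section~2.2]{RSWY}. Apply Lemma~\ref{lem:Koszul}, with $W=\kk^m$, to
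\[
 Y'=\{(N,[f])\in\Hom(V_m,\kk^m)\times\PP^m: N(f)=0\}.
\]
It shows that $\rH^0(Y',\mc{O}_{Y'}(-1))_m$ is spanned by the image $\tau'$ of the standard generator of $\bw^m\kk^m$. The section $\det(N\colon V_m/\kk f\to\kk^m)$ is a nonzero element of this space, so it equals $\lambda\tau'$ for some $\lambda\in\kk^\times$.

The substitution $N=N_z$ sends the $j$-th equation of $Y'$ to the equation $z(p_jf)$ of $Y$. It therefore induces a map of Koszul complexes, and by naturality of connecting maps it takes $\tau'$ to $\tau(p_1\wedge\cdots\wedge p_m)$. Since $\lambda$ does not depend on the $p_j$, \eqref{eq:delta-beta} gives $\delta\beta=\lambda\tau$. The isomorphism $\lambda\delta^{-1}$ has the required property.
\end{proof}

\begin{thebibliography}{AFPRW}

\bibitem[AKP]{AKP}
D.~Agostini, M.~Kummer, and J.~Park, \emph{Ulrich sheaves and determinantal representations for higher secant varieties of curves}, arXiv:2607.22247 (2026).

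\bibitem[AFPRW]{AFPRW}
M.~Aprodu, G.~Farkas, \c{S}.~Papadima, C.~Raicu, and J.~Weyman, \emph{Koszul modules and Green's conjecture}, Invent. Math. \textbf{218} (2019), 657--720.

\bibitem[ES]{ES}
D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

\bibitem[Gat]{Gat}
L.~Gatto, \emph{Schubert calculus via Hasse--Schmidt derivations}, Asian J. Math. \textbf{9} (2005), 315--322.

\bibitem[GMSW]{GMSW}
\'A.~Guti\'errez, \'A.~L.~Mart\'inez, M.~Szwej, and M.~Wildon, \emph{Modular isomorphisms of $\SL_2(\mathbb{F})$-plethysms for Weyl modules labelled by hook partitions}, arXiv:2509.01490 (2025).

\bibitem[IOT]{IOT}
C.~Ikenmeyer, H.~Omar, and D.~Tsintsilidas, \emph{Field-independent Kronecker-plethysm isomorphisms}, arXiv:2509.10069 (2025).

\bibitem[Ive]{Ive}
B.~Iversen, \emph{Linear determinants with applications to the Picard scheme of a family of algebraic curves}, Lecture Notes in Mathematics, vol.~174, Springer, 1970.

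\bibitem[LT1]{LT1}
D.~Laksov and A.~Thorup, \emph{A determinantal formula for the exterior powers of the polynomial ring}, Indiana Univ. Math. J. \textbf{56} (2007), 825--845.

\bibitem[LT2]{LT2}
D.~Laksov and A.~Thorup, \emph{Schubert calculus on Grassmannians and exterior powers}, Indiana Univ. Math. J. \textbf{58} (2009), 283--300.

\bibitem[MW]{MW}
E.~McDowell and M.~Wildon, \emph{Modular plethystic isomorphisms for two-dimensional linear groups}, J. Algebra \textbf{602} (2022), 441--483.

\bibitem[RS]{RS}
C.~Raicu and S.~V~Sam, \emph{Hermite reciprocity and Schwarzenberger bundles}, arXiv:2106.04495 (2021).

\bibitem[RSWY]{RSWY}
C.~Raicu, S.~V~Sam, J.~Weyman, and F.~Yang, \emph{Powers of binary forms and derived Hermite reciprocity}, arXiv:2602.15175 (2026).

\bibitem[Voi]{Voi}
C.~Voisin, \emph{Green's generic syzygy conjecture for curves of even genus lying on a $K3$ surface}, J. Eur. Math. Soc. \textbf{4} (2002), 363--404.

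\end{thebibliography}

\end{document}
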